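# A short heat-kernel proof of global existence for chemotaxis with density-suppressed motility and nutrient consumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Laurençot and Zhang proved that a three-component chemotaxis system with density-suppressed motility has global classical solutions in every dimension. We give a short proof. One differential inequality for a heat potential of the cell density, together with one computation at a maximum point, replaces the usual chain of Hölder, Schauder, evolution-operator and $L^q$ estimates. The motility need not be monotone or vanish at infinity. We also give a short proof, without iteration, of their uniform boundedness theorem in dimensions $N\ge3$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a smooth bounded domain and let $\tau,\beta>0$. We consider

$$
\begin{cases}
u_t=\Delta(u\gamma(v))+uf(n),\\
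\tau v_t=\Delta v-\beta v+u,\\
n_t=\Delta n-uf(n) &\text{in }(0,\infty)\times\Omega,\\
\partial_\nu(u\gamma(v))=\partial_\nu v=\partial_\nu n=0&\text{on }(0,\infty)\times\partial\Omega,\\
(u,v,n)(0)=(u_0,v_0,n_0).
\end{cases}\tag{1}
$$

As in [JLZ], we assume throughout that

* $\gamma\in C^3((0,\infty))$ and $\gamma>0$;
* $f\in C^1([0,\infty))$, $f\ge0$ and $f(0)=0$;
* $u_0,v_0,n_0\in W^{1,N+1}(\Omega)$, with $u_0,n_0\ge0$, $u_0\not\equiv0$, and $v_0>0$ in $\bar\Omega$.

A classical solution on $[0,T)$ is one whose components lie in $C([0,T)\times\bar\Omega)\cap C^{1,2}((0,T)\times\bar\Omega)$.

**Theorem A.** *If $\limsup_{s\to\infty}\gamma(s)<\infty$, then (1) has a unique global non-negative classical solution.*

The main theorem of Jiang, Laurençot and Zhang [JLZ, Theorem 1.1] is the special case in which $\gamma'\le0$ and $\gamma(s)\to0$ as $s\to\infty$.

The same method gives [JLZ, Theorem 1.4], without the monotonicity of $\gamma$ and without the extra hypothesis imposed there (their condition (A3) or a lower bound on $l$).

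**Theorem B.** *Let $N\ge3$ and $\gamma(s)\to0$ as $s\to\infty$. Suppose that for some $k\ge l\ge0$,*

$$
\liminf_{s\to\infty}s^k\gamma(s)>0,\qquad \limsup_{s\to\infty}s^l\gamma(s)<\infty,\qquad k<\frac N{N-2},\qquad k-l<\frac2{N-2}.
$$

*Then $u,v,n$ are bounded on $[0,\infty)\times\bar\Omega$. For each $t_1>0$ they are bounded in $C^1(\bar\Omega)$ uniformly in $t\ge t_1$.*

The two-dimensional mass threshold and the stabilization theorem of [JLZ] are separate results and are not treated here.

### Previous results

For the two-component system ($f\equiv0$), Fujie and Jiang [FJ] introduced the auxiliary function $w=(\beta-\Delta)^{-1}u$ and proved global existence for $N=2$ and non-increasing $\gamma$ vanishing at infinity. Fujie and Senba treated higher dimensions [FS1], and boundedness for power-law motilities [FS2]. The full system in every dimension is due to [JLZ].

Still for $f\equiv0$, Xiao and Jiang [XJ] removed monotonicity when $\limsup_{s\to\infty}\gamma(s)<1/\tau$, and also when $\gamma$ lies between two positive constants. They also proved the two-component case of Theorem B, by Moser iteration. Jiang and Laurençot [JL] treated the case $\liminf_{s\to\infty}\gamma(s)>1/\tau$.

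After local existence and an easy bound on $w$, the existence proof in [JLZ] has six steps:

1. a nonlinear comparison argument bounds $v$;
2. local energy inequalities and De Giorgi's theory make $w$ Hölder continuous;
3. Schauder theory makes $v$ Hölder continuous;
4. Amann's non-autonomous evolution operators bound $w$ in fractional Sobolev spaces;
5. semigroup estimates in spaces of negative order bound $\nabla v$;
6. $L^q$ energy estimates and a bootstrap bound $u$.

The later papers [XJ, JL] improve step 1 and reuse the others. Bouton, Desvillettes and Dietert [BDD] give a direct oscillation-decay proof of a Hölder estimate of the kind needed in step 2, which leaves the remaining steps in place. Sun and Jiang [SJ] avoid Hölder estimates, but for a different model, with indirect signal production.

### What is new

We replace all six steps by the study of one function of one variable,

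$$
F(h)=\int_0^h\big[e^{\mu s(\Delta-\beta)}u(t_0-s)\big](x_0)\,ds,
$$

where $\mu$ is a large constant. This potential lies below $w$ and controls $v$. It satisfies $F\le LhF'+Ch$, so it decays like a power of $h$. On the other hand, if $u$ reaches a record value $M$ at $(t_0,x_0)$, then $F$ is bounded below at $h\approx1/M$. Hence $M$ is bounded.

Apart from the local existence theory, which the earlier proofs also need, the proof of Theorem A uses only classical estimates for the constant-coefficient heat equation. To my knowledge, the generality of Theorem A is also new, even for $f\equiv0$. For example, none of the results above covers $\gamma(s)=e^{-s}+2\tau^{-1}\sin^2s$.

Several ingredients are borrowed. The function $w$ and its equation come from [FJ]. Comparison with constant-coefficient heat equations is used in [FMT, BDD]. The bound $|\nabla v|\le C\sqrt M$ is Kanel's interpolation argument; see [FMT]. Deducing power decay from $F\le LhF'$ goes back to Morrey, and freezing coefficients to Levi.

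## 2. Standard tools

### The Neumann heat kernel

Let $A=\beta-\Delta$ with Neumann boundary condition, and let $P_t=e^{-tA}$ have kernel $p_t(x,y)$. The operators $P_t$ and $A^{-1}=\int_0^\infty P_t\,dt$ preserve positivity, and $P_t1=e^{-\beta t}$. For each $R>0$ there is $K>1$ such that, for $0<t\le R$ and $x,y\in\bar\Omega$,

$$
p_t(x,y)\ge K^{-1}t^{-N/2}e^{-K|x-y|^2/t},\tag{2}
$$

$$
p_t(x,y)+t|\partial_tp_t(x,y)|\le Kt^{-N/2}e^{-|x-y|^2/(Kt)},\tag{3}
$$

$$
\|\nabla P_t\phi\|_\infty\le Kt^{-1/2}\|\phi\|_\infty.\tag{4}
$$

In $\mathbb R^N$ or a half-space these follow from the explicit Gaussian formula. For smooth bounded domains, convex or not, see [CK, Theorem 3.1] for (2), [Da, Theorem 3.2.9] and [Ou, Chapter 6] for (3), and [Wi, Lemma 1.3] for (4).

**Lemma 1.** *Let $0<\theta<1$ and $R>0$. There is $C$ such that $P_s\phi\le CP_t\phi$ whenever $\phi\ge0$ and $0<\theta t\le s\le t\le R$.*

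*Proof.* We may decrease $\theta$, so assume $\theta\le K^{-2}$. Then (2) and (3) give $p_{\theta r}\le Cp_r$ for $0<r\le R$, with $C=K^2\theta^{-N/2}$. If $s<t$, put $r=(t-s)/(1-\theta)\in(0,t]$. Then

$$
P_s\phi=P_{t-r}P_{\theta r}\phi\le CP_{t-r}P_r\phi=CP_t\phi.\qquad\square
$$

### Local existence

Extend $f$ to a $C^1$ function on $\mathbb R$. In divergence form, (1) has a triangular diffusion matrix with positive diagonal $(\gamma(v),1/\tau,1)$. Amann's local theory [Am, Theorems 14.4, 14.6 and 15.5] therefore gives a classical solution with $v>0$ on a maximal interval $[0,T)$, with the following property:

> If $T<\infty$, then one of $u,\ v,\ 1/v,\ n$ is unbounded on $Q=[0,T)\times\bar\Omega$.

The comparison principle gives $u\ge0$ and $0\le n\le\|n_0\|_\infty$. In particular $f(n)$ is bounded.

## 3. Proof of Theorem A

Define the non-negative functions

$$
a=\gamma(v),\qquad b=\beta a+f(n),\qquad w=A^{-1}u,\qquad g=A^{-1}(bu).
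$$

The first equation of (1), and its image under $A^{-1}$, read

$$
u_t+A(au)=bu,\qquad w_t+au=g.\tag{5}
$$

Since $Aw=u$, we have $w_t+dAw=(d-a)u+g$ for every constant $d>0$. For $0<h\le t<T$, Duhamel's formula applied to $w$ and to $v$ gives

$$
w(t)=P_{dh}w(t-h)+\int_0^hP_{ds}\big[(d-a)u+g\big](t-s)\,ds,\tag{6}
$$

$$
v(t)=P_{h/\tau}v(t-h)+\frac1\tau\int_0^hP_{s/\tau}u(t-s)\,ds.\tag{7}
$$

**Lemma 2.** *If $T<\infty$, then $w$, $v$ and $1/v$ are bounded on $Q$.*

*Proof.* By (7) with $h=t$, we have $v\ge e^{-\beta T/\tau}\min v_0>0$. Since $\gamma$ is bounded at infinity, $a$ and $b$ are bounded. By (5), $w_t\le g\le(\sup b)\,w$, so $w$ is bounded.

Take $\mu>\max\{1+\sup a,\,1/\tau\}$. Formula (6) with $d=\mu$ and $h=t$ gives

$$
\int_0^tP_{\mu s}u(t-s)\,ds\le w(t).
$$

By Lemma 1, $P_{s/\tau}u(t-s)\le CP_{\mu s}u(t-s)$ for $0<s\le t<T$. Hence (7) gives $v\le\|v_0\|_\infty+Cw$. $\square$

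**Proposition 3.** *Let $T\le\infty$. If $w$, $v$ and $1/v$ are bounded on $Q$, then so is $u$.*

*Proof.* By hypothesis $b$ and $\gamma'(v)$ are bounded, and there are positive constants $a_0,\mu,G$ with

$$
a_0\le a\le\mu-1,\qquad 0\le g\le G\qquad\text{on }Q.
$$

Fix $h_0\in(0,T)$. For a point $(t_0,x_0)\in[h_0,T)\times\bar\Omega$, put

$$
F(h)=\int_0^h\big[P_{\mu s}u(t_0-s)\big](x_0)\,ds,\qquad 0\le h\le h_0.
$$

The constants $C,L,\delta$ below do not depend on $(t_0,x_0)$.

**Step 1: $F$ decays like a power of $h$.** Formula (6), first with $d=\mu$ and then with $d=a_0$, gives

$$
F(h)+\big[P_{\mu h}w(t_0-h)\big](x_0)\;\le\;w(t_0,x_0)\;\le\;\big[P_{a_0h}w(t_0-h)\big](x_0)+Gh.\tag{8}
$$

Since $-\partial_\sigma P_\sigma w=P_\sigma Aw=P_\sigma u$, it follows that

$$
F(h)\le\int_{a_0h}^{\mu h}\big[P_\sigma u(t_0-h)\big](x_0)\,d\sigma+Gh.
$$

By Lemma 1, the integrand is at most $C[P_{\mu h}u(t_0-h)](x_0)=CF'(h)$. Thus, for some $L\ge2$,

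$$
F(h)\le LhF'(h)+Gh.
$$

So $E(h)=F(h)+Gh$ satisfies $E\le LhE'$, which means that $h^{-1/L}E(h)$ is non-decreasing. By (8), $E(h_0)\le\sup w+Gh_0$. Therefore

$$
F(h)\le Ch^{1/L},\qquad 0<h\le h_0.\tag{9}
$$

**Step 2: a large maximum of $u$ contradicts (9).** Suppose that $u$ is unbounded. Since $u$ is bounded on $[0,h_0]\times\bar\Omega$, we can choose $(t_0,x_0)$ with $t_0\ge h_0$ such that

$$
M:=u(t_0,x_0)=\max_{[0,t_0]\times\bar\Omega}u
$$

is as large as we wish. In particular, assume $M\ge2/h_0$.

Let $t\in[t_0-1/M,\,t_0]$, so that $t\ge1/M$. By (4) and (7) with $h=1/M$,

$$
\|\nabla v(t)\|_\infty\le C\sqrt M+CM\int_0^{1/M}s^{-1/2}\,ds\le C\sqrt M.
$$

Any two points $x,y\in\bar\Omega$ are joined in $\bar\Omega$ by a path of length at most $C|x-y|$. Hence

$$
|a(t,x_0)-a(t,y)|\le C\sqrt M\,|x_0-y|,\qquad y\in\bar\Omega.\tag{10}
$$

Now freeze the motility at $x_0$. For $0\le s\le1/M$, set

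$$
\sigma(s)=\int_0^sa(t_0-r,x_0)\,dr\in[a_0s,\mu s],\qquad U(s)=\big[P_{\sigma(s)}u(t_0-s)\big](x_0).
$$

Then $U$ is continuous and $U(0)=M$. We differentiate $U$ using (5). Because $au$ satisfies the Neumann condition, $P_\sigma A(au)=AP_\sigma(au)$, and $AP_\sigma$ has kernel $-\partial_\sigma p_\sigma$. So for $s>0$, writing $t=t_0-s$ and $\sigma=\sigma(s)$,

$$
U'(s)=\int_\Omega\partial_\sigma p_\sigma(x_0,y)\,\big(a(t,x_0)-a(t,y)\big)\,u(t,y)\,dy-\big[P_\sigma(bu)(t)\big](x_0).
$$

By (3), $\int_\Omega|\partial_\sigma p_\sigma(x_0,y)|\,|x_0-y|\,dy\le C\sigma^{-1/2}$. Together with (10), $0\le u\le M$ and $Ms\le1$, this gives

$$
|U'(s)|\le CM^{3/2}s^{-1/2}+CM\le CM^{3/2}s^{-1/2}.
$$

Thus $U(s)\ge M(1-C\sqrt{Ms})$. So there is a constant $\delta\in(0,1)$ such that $U\ge M/2$ on $[0,\delta/M]$.

Finally, Lemma 1 gives $U(s)\le CF'(s)$. By (9),

$$
\frac\delta2\le\int_0^{\delta/M}U(s)\,ds\le CF(\delta/M)\le CM^{-1/L}.
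$$

This is false for large $M$. $\square$

**Global existence.** If $T<\infty$, then Lemma 2 and Proposition 3 show that $u,v,1/v,n$ are all bounded on $Q$. This contradicts the continuation criterion, so $T=\infty$.

**Uniqueness.** For completeness we check uniqueness in the whole class of non-negative classical solutions. Take two such solutions on a compact time interval and denote differences by bars. Both solutions are bounded, and their $v$-components are bounded away from zero by (7). Hence both motilities are bounded below by a positive constant, and $|\bar a|+|\bar b|\le C(|\bar v|+|\bar n|)$.

Test the equations for $\bar u,\bar v,\bar n$ with $\bar w,\bar v,\bar n$ respectively. Since $\int_\Omega\bar u\bar w\ge\beta\|\bar w\|_2^2$, the quantity $Y=\int_\Omega(\bar u\bar w+\tau\bar v^2+\bar n^2)$ satisfies

$$
Y'\le-c\|\bar u\|_2^2+C\|\bar u\|_2\sqrt Y+CY\le CY
$$

for some $c>0$. As $Y(0)=0$, the solutions coincide. This completes the proof of Theorem A. $\blacksquare$

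## 4. Proof of Theorem B

By Theorem A, $T=\infty$. Proposition 3 allows $T=\infty$, so the task is to bound $w$, $v$ and $1/v$. In this section the constants $c,C>0$ are independent of time.

From (3), the semigroup property and interpolation,

$$
\|P_t\|_{L^r\to L^\rho}\le C\Big(1+t^{-\frac N2\left(\frac1r-\frac1\rho\right)}\Big)e^{-\beta t},\qquad t>0,\quad 1\le r\le\rho\le\infty.\tag{11}
$$

Integrating (1) gives $\|u_0\|_1\le\|u(t)\|_1\le\|u_0+n_0\|_1$. By (7) and (2), $v\ge e^{-\beta/\tau}\min v_0$ for $t\le1$, and $v\ge c\|u_0\|_1$ for $t\ge1$. Hence $1/v$, $a$ and $b$ are bounded, and

$$
cv^{-k}\le a\le Cv^{-l}.
$$

Since $k-\frac2{N-2}<1$, we may decrease $l$ if necessary so that $0\le l<1$, while keeping $k-l<\frac2{N-2}$.

**Step 1: $v$ is comparable to $1+w$.** Let $\mathcal L=\tau\partial_t+A$. Then

$$
\mathcal Lv=u,\qquad \mathcal Lw=(1-\tau a)u+\tau g.
$$

Choose $B\ge\|v_0\|_\infty$ such that $2\tau\gamma\le1$ on $[B,\infty)$. Wherever $v-2w>B$, we have $\mathcal L(v-2w-B)\le(2\tau a-1)u\le0$. Testing with $(v-2w-B)_+$ gives

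$$
v\le2w+B.
$$

Conversely, with $\kappa=\tau\sup b$, we have $\mathcal L(w-v)\le\tau g\le\kappa w=\kappa\mathcal LA^{-1}v$. By the comparison principle and the previous bound,

$$
w\le v+\kappa A^{-1}v+C\le v+2\kappa A^{-2}u+C.
$$

At each fixed time, $A^{-2}u=\int_0^\infty sP_su\,ds$. Splitting this integral at $s=\varepsilon$ and using (11) gives $A^{-2}u\le\varepsilon w+C_\varepsilon\|u\|_1$. With $\varepsilon=1/(4\kappa)$ we obtain $w\le2v+C$.

Put $Z=1+A^{-1}(u+n)$. Then $1+w\le Z\le w+C$. Since $v$ is bounded below, we conclude that

$$
cZ\le v\le CZ,\qquad cZ^{-k}\le a\le CZ^{-l}.\tag{12}
$$

**Step 2: an inequality for $Z$.** We have $AZ=\beta+u+n>0$. Adding the equations for $u$ and $n$ and applying $A^{-1}$ gives $Z_t+au+n=\beta A^{-1}(au+n)$. Hence

$$
Z_t+aAZ\le C+\beta A^{-1}(au).
$$

For $m>0$, the function $Z^m$ satisfies the Neumann condition, and

$$
A(Z^m)=mZ^{m-1}AZ+(1-m)\big(mZ^{m-2}|\nabla Z|^2+\beta Z^m\big).\tag{13}
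$$

With $m=1-l\in(0,1]$, (12) and (13) give $A(Z^{1-l})\ge(1-l)Z^{-l}u\ge c\,au$. So $A^{-1}(au)\le CZ^{1-l}$. Since $Z\ge1$, it follows that

$$
Z_t+aAZ\le CZ^{1-l}.\tag{14}
$$

**Step 3: $Z$ is bounded.** Fix $T'<\infty$ and let $H=\max_{[0,T']\times\bar\Omega}Z$. By (12), $a\ge d:=cH^{-k}$ on $[0,T']\times\bar\Omega$. Using (13) with $m=3$, then $AZ>0$ and (14), we get on this set

$$
(Z^3)_t+dA(Z^3)\le3Z^2(Z_t+aAZ)\le CZ^{3-l}.
$$

Because $k-l<\frac2{N-2}$, we can choose $1\le r<\frac N{N-2}$ and $q>\frac N2$ with $r/q>k-l$. By (11) and the mass bound, $\|Z(t)\|_r\le C$. Since $r/q<2<3-l$,

$$
\|Z(t)^{3-l}\|_q\le H^{3-l-r/q}\|Z(t)\|_r^{r/q}\le CH^{3-l-r/q},\qquad t\le T'.
$$

Also by (11), $\int_0^\infty\|P_{ds}\|_{L^q\to L^\infty}\,ds\le C/d\le CH^k$. Duhamel's formula now gives

$$
H^3\le\|Z(0)\|_\infty^3+CH^{3+k-l-r/q}.
$$

The last exponent is less than $3$, so $H$ is bounded independently of $T'$. Thus $w$ and $v$ are bounded, and Proposition 3 bounds $u$.

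**The $C^1$ bounds.** These follow from standard linear regularity, as in [JLZ]. The functions $v$ and $n$ are bounded solutions of heat equations with bounded right-hand sides. So they and their gradients are bounded and Hölder continuous, uniformly for $t\ge t_1/2$. Then $u$ is a bounded solution of the uniformly parabolic no-flux problem

$$
u_t=\operatorname{div}(a\nabla u+u\nabla a)+f(n)u,
$$

whose coefficients $a$, $\nabla a$, $f(n)$ are uniformly Hölder continuous. The Schauder estimate for conormal problems [Li] bounds $\nabla u$ uniformly for $t\ge t_1$. $\blacksquare$
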